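# Convergence and summation of the Taylor series that effectivises the Riemann theorem

Claude

*Autonomous unpublished manuscript*

**1.** Let $\gamma$ be a rectifiable Jordan curve with interior $D_+$ and exterior $D_-$. By *the map of $\gamma$* we mean the conformal map
$$z(w)=rw+\sum_{j\ge0}u_jw^{-j},\qquad r>0,$$
of $\{|w|>1\}$ onto $D_-$. Its inverse is $w(z)$. Put
$$t_0=\frac1\pi\int_{D_+}d^2\zeta,\qquad U(z)=\frac1{2\pi i}\oint_\gamma\frac{\bar\zeta\,d\zeta}{\zeta-z}=\bar z-\frac1\pi\int_{D_+}\frac{d^2\zeta}{z-\zeta}\quad(z\in D_+).\tag1$$
The *moments* $t_k$ are defined by $U(z)=\sum_{k\ge1}kt_kz^{k-1}$. For $0\in D_+$ they are the usual exterior harmonic moments. We also allow $0\notin D_+$ when $U$ extends to a disk centred at $0$ that contains $D_+$.

Write $\partial_k=\partial/\partial t_k$ and $\bar\partial_k=\partial/\partial\bar t_k$. By [1] (see also [3, Theorem 2.1]), on analytic curves close to circles about $0$ there is a real function $v(t_0,t_1,\bar t_1,\dots)$ such that
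$$\log w(z)=\log z-\frac12\partial_0^2v-\sum_{k\ge1}\frac{z^{-k}}k\,\partial_0\partial_kv,\qquad \partial_kv=\frac1{2\pi i}\oint_\gamma z^k\bar z\,dz.\tag2$$
It equals $\frac12t_0^2\log t_0-\frac34t_0^2$ on these circles and solves the dispersionless 2D Toda hierarchy. From now on $v$ denotes its Taylor series in $t_k,\bar t_k$ $(k\ge1)$, and convergence means absolute convergence.

Natanzon [2] found recurrences for all coefficients of $v$, and Natanzon and Zabrodin [5] extended them to other solutions of the hierarchy. The coefficients count planar hypermaps [6, 7]. To obtain a conformal map from them one must know where the series converges, and what to do where it diverges. The best result we know of is due to Klimov, Korzh and Natanzon [4]: $v$ converges if $0<t_0<1$, $t_k=0$ for $k>n$, and $|t_k|\le(4n^32^ne^n)^{-1}$.

In this paper we write the coefficients as sums of non-negative terms, without recursion (Theorem 1), and then answer both questions.

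- We find the exact set of convergence, with infinitely many moments and including its boundary (Theorem 2). Geometrically, $(t_0,|t_1|,|t_2|,\dots)$ must be the moments of a curve with $u_j\ge0$ and $\sum ju_j\le r$. On the whole set the sum gives a univalent map with the prescribed moments. The optimal bound in the theorem of [4] turns out to have order $n^{-3}$.
- For every bounded convex domain, Lindelöf summation of the series recovers the map from the moments alone (Theorem 3).
- For every analytic curve, the same summation recovers the map from the moments of an analytic family joining the curve to a circle (Theorem 4).

**2.** We begin with equations for the map. Let $[w^j]f$ be the Fourier coefficient of $f$ on $|w|=1$, let $\langle f\rangle=[w^0]f$, and let $\tilde f(w)=\overline{f(1/\bar w)}$. Call $z(w)$ *regular* if it is the map of an analytic curve. Consider the system
$$\bar u_j=[w^j]\,U(z(w))\quad(j\ge0),\qquad r^2-\sum_j j|u_j|^2=t_0.\tag3$$
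Since $\langle wz'U(z)\rangle=0$, its last equation can be replaced by
$$r^2=t_0+r\,[w^{-1}]\,U(z(w)).\tag4$$
The lemmas of this section are essentially classical. Lemma 2 is the Polubarinova–Galin equation, and Lemma 3 says that the moments are local coordinates.

**Lemma 1.** *(a) If $\gamma$ is analytic, then $U$ is holomorphic near $\overline{D_+}$ and the map of $\gamma$ satisfies (3).*

*(b) Let the map of $\gamma$ be $C^1$ on $|w|=1$ and satisfy (3) for some $t_0$ and some $U$ holomorphic in $D_+$ and continuous in $\overline{D_+}$. Then $t_0$ and $U$ are given by (1).*

*(c) If $\sum j|u_j|\le r$ and $|u_1|<r$, then $z(w)$ is injective on $|w|\ge1$.*

Proof: The last equation of (3) is the area formula. The others say that $\bar z-U(z)$ extends from $\gamma$ to a holomorphic function in $D_-$ vanishing at $\infty$. Thus (b) follows from Cauchy's theorem. In (a), $\bar\zeta$ extends holomorphically from $\gamma$ to a neighbourhood, so the contour in (1) can be pushed outward. The jump formula for the Cauchy integral then gives (3). For (c), write
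$$\frac{z(w_1)-z(w_2)}{w_1-w_2}=r-\sum_{j\ge1}u_j\sum_{i=1}^jw_1^{-i}w_2^{i-j-1}.$$
If $w_1\ne w_2$, the inner sum has modulus at most $1$ for $j=1$ and less than $j$ for $j\ge2$. $\square$

For $q>1$ let $A_q$ be the Banach algebra of series $\sum c_nw^n$ with norm $\sum|c_n|q^{|n|}$.

**Lemma 2.** *Let $z$ be regular, and let $\delta z=\delta r\,w+\sum\delta u_jw^{-j}\in A_q$, with $\delta r$ real, satisfy the linearisation of (3) with $U$ fixed. Then $\delta z=\delta t_0\cdot wz'p$, where $p$ is holomorphic for $1\le|w|\le\infty$, $p(\infty)$ is real, and $\operatorname{Re}p=\frac12|z'|^{-2}$ on $|w|=1$. In particular $\delta\log r^2=\delta t_0\,\langle|z'|^{-2}\rangle$.*

Proof: Both $W=\tilde z-U(z)$ and $\delta W=\widetilde{\delta z}-U'(z)\delta z$ contain only negative powers of $w$. Hence
$$w\bigl(z'\,\widetilde{\delta z}-(\tilde z)'\,\delta z\bigr)=w\bigl(z'\,\delta W-W'\,\delta z\bigr)$$
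contains no positive powers. On $|w|=1$ the left side is the real function $2\operatorname{Re}(wz'\,\overline{\delta z})$. So it is constant and equals its mean, which is $\delta t_0$. Now $\delta z/(wz')$ is holomorphic outside the unit circle, equals $\delta r/r$ at $\infty$, and has real part $\frac12\delta t_0|z'|^{-2}$ on the circle. $\square$

**Lemma 3.** *Let $z$ be regular, with data $t_0,U$. Let $t_0(\sigma),U_\sigma$ be a deformation of these data, holomorphic in finitely many parameters $\sigma$ near $0$ and in the argument of $U$ near $\overline{D_+}$, with $t_0(\sigma)$ real for real $\sigma$. For every $q$ close to $1$ and all small real $\sigma$, the deformed system (3) has a unique solution near $z$ in $A_q$. It is regular and real analytic in $\sigma$.*

Proof: For $q$ close to $1$, composition with $U_\sigma$ is a holomorphic operation near $z$ in $A_q$. The operator $\delta z\mapsto([w^j]\,g\,\delta z)_{j\ge0}$ has finite rank if $g$ is a Laurent polynomial. It is therefore compact for $g=U'(z)\in A_q$. So the differential of (3) with respect to $(r,u)$ is a Fredholm operator of index $0$. By Lemma 2 it is injective. The analytic implicit function theorem applies, and regularity is an open condition. $\square$

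**Lemma 4.** *Let the maps $z_n$ of Jordan curves solve (3) with data $t_{0,n},U_n$ and converge locally uniformly in $|w|>1$ to a univalent $z$. Let the $U_n$ be holomorphic and converge uniformly to $U$ on a neighbourhood $G$ of $K=\mathbb C\setminus z(\{|w|>1\})$. Then $z_n\to z$ in $A_q$ for all $q$ close to $1$, depending only on $z$ and $G$, and $z$ solves (3) with the limiting data. If $K$ is convex with non-empty interior, then $z$ is regular.*

Proof: Choose $q_1>1$ so that the curve $z(|w|=q_1)$ and its interior lie in $G$. For large $n$ the same holds for $z_n$. The coefficients in (3) can then be computed by integration over $|w|=q_1$, so $|u_{j,n}|\le Cq_1^{-j}$. This gives convergence in $A_q$ for $q<q_1$, and (3) passes to the limit.

In particular $z$ is holomorphic across $|w|=1$. If $K$ is convex with interior, then $\partial K$ is a Jordan curve, so $z$ is injective on $|w|\ge1$. If $z'(w_0)=0$ with $|w_0|=1$, the complement of $K$ would contain small sectors at $z(w_0)$ of angle arbitrarily close to $2\pi$. This is impossible, since $K$ contains a triangle with that vertex. $\square$

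**3.** Let us pass to formal series. Put $\bar U(y)=\sum k\bar t_ky^{k-1}$ and
$$x=w+\sum_{j\ge0}a_jw^{-j},\qquad y=Rw^{-1}+\sum_{j\ge0}b_jw^j,$$
and consider the system
$$a_j=[w^{-j}]\,\bar U(y),\qquad b_j=[w^j]\,U(x),\qquad R=t_0+[w^{-1}]\,U(x).\tag5$$
This system and the formula for $\partial_0\partial_kv$ below are known in the enumeration of hypermaps [6, 7].

**Lemma 5.** *System (5) has a unique solution in power series in $t_k,\bar t_k$. Its coefficients are polynomials in $t_0$ with non-negative coefficients, and $R=0$ at $t_0=0$. The series $R,a_j,b_j$ are the Taylor series of $r^2,\ r^ju_j,\ r^{-j}\bar u_j$. Moreover $R=\bar R$, $a_j=R^j\bar b_j$, and*
$$R=t_0+\sum_jja_jb_j,\qquad\partial_0^2v=\log R,\qquad\partial_0\partial_kv=[w^0]\,x^k,\qquad\partial_kv\big|_{t_0=0}=0.\tag6$$

Proof: Iterate (5) starting from zero. The iterates increase coefficientwise, and each step fixes one more degree in $t,\bar t$. This gives existence, uniqueness and positivity.

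Any given coefficient involves finitely many variables. For finitely many small $t_k$, Lemma 3 gives a solution $z$ of (3) near $\sqrt{t_0}\,w$. By (3) and (4), the functions $x=z(w/r)$ and $y=\tilde z(w/r)$ solve (5). This identifies $R,a_j,b_j$ and proves the relations among them.

For $|\zeta|>\max_\gamma|z|$, the function $(\zeta-z(w))/(r(w(\zeta)-w))$ of $w$ has no zeros or poles in $|w|\ge1$ and equals $1$ at $\infty$. The mean of its logarithm therefore vanishes, that is,
$$\log w(\zeta)=\log\zeta-\log r-\sum_{k\ge1}\frac{\zeta^{-k}}k\langle z^k\rangle.\tag7$$
Comparison with (2) gives the two middle identities of (6).

Finally, (2) gives $\partial_kv=[w^{-1}]\,x^kyx'$, whose coefficients are polynomials in $t_0$. At $t_0=0$ the iteration preserves the equalities $R=0$ and $a_j=0$ $(j\ge1)$. Then $x^kyx'$ has no negative powers of $w$. $\square$

Given positive integers $i_1,\dots,i_k$ and $\bar i_1,\dots,\bar i_{\bar k}$, take $k$ white and $\bar k$ black labelled vertices, and let these integers be their weights $n_p$. Consider trees on these vertices in which every edge joins different colours, rooted at the first white vertex. Let $Q(p)$ be the total white weight minus the total black weight of $p$ and its descendants. Call a tree *admissible* if $Q(p)\ge0$ for all white $p$ and $Q(p)<0$ for all black $p$.

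Lemma 5 gives the following formula. A formula of the same kind for double Hurwitz numbers is in [8].

**Theorem 1.** *Let $k\ge1$, $d=\sum i_\alpha$ and $F=d-k-\bar k+2$. If $\sum\bar i_\beta=d$ and $F\ge1$, then at $t_1=\bar t_1=t_2=\dots=0$*
$$\partial_{i_1}\cdots\partial_{i_k}\bar\partial_{\bar i_1}\cdots\bar\partial_{\bar i_{\bar k}}v=\frac{t_0^F}{F}\sum_{T\ \mathrm{admissible}}\ \prod_{p\in T}n_p(n_p-1)\cdots(n_p-\deg p+1).$$
*Otherwise this derivative is zero.*

Proof: Substitute (5) repeatedly into $\partial_0\partial_{i_1}v=[w^0]x^{i_1}$. Draw $x^{i_1}$ as a white root with $i_1$ slots. Draw a term $it_ix^{i-1}$ as a white vertex with $i$ slots, one of which is chosen for the parent. Draw $i\bar t_iy^{i-1}$ likewise as a black vertex.

By (5), each remaining white slot is either free, with factor $w$, or carries a subtree with black top whose power of $w$ is $\le0$. Each remaining black slot is either free, with factor $t_0/w$, or carries a subtree with white top whose power of $w$ is $\ge-1$.

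The power of $w$ in a subtree is the number of its free white slots minus the number of its free black slots. For a non-root top $p$ this is $Q(p)-1$ if $p$ is white and $Q(p)+1$ if $p$ is black. For the whole tree it is $d-\sum\bar i_\beta$. So we need $\sum\bar i_\beta=d$, and exactly the admissible trees occur.

Differentiation labels the vertices, and the product in the statement counts the ways to put the edges into slots. There are $d-(k+\bar k-1)=F-1$ free black slots, so $F\ge1$ and each tree carries $t_0^{F-1}$. It remains to integrate in $t_0$, using the last identity of (6). $\square$

**4.** Now fix $t_0>0$ and arbitrary complex $t_1,t_2,\dots$. Put $U_*(z)=\sum k|t_k|z^{k-1}$. For a series $f$ with non-negative coefficients, let $f^*\in[0,\infty]$ be its sum when $t_k$ and $\bar t_k$ are both replaced by $|t_k|$.

Consider the inequalities
$$u_j\ge[w^j]\,U_*(z(w))\quad(j\ge0),\qquad r\ge\frac{t_0}r+[w^{-1}]\,U_*(z(w))\tag8$$
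for finite numbers $r>0$, $u_j\ge0$. The right sides are understood as sums of non-negative terms.

**Lemma 6.** *If (8) has a solution, then $R^*\le r^2$, $a_j^*\le r^ju_j$, $b_j^*\le r^{-j}u_j$, and $v$ converges.*

Proof: The series $x=z(w/r)$ and $y=z(r/w)$ satisfy (5) for $U_*$ with $\ge$ in place of $=$. So they dominate all iterates, which gives the bounds. By (5) and (6),
$$\sum_kkt_k\,\partial_0\partial_kv=[w^0]\,xU(x)=R-t_0+\sum_{j\ge0}a_jb_j.$$
By the first identity of (6), the starred sum of this series is at most $2R^*+a_0^*b_0^*<\infty$. On the left, each monomial from Theorem 1 is multiplied by $dF/t_0\ge1/t_0$. Hence $v$ converges. $\square$

**Lemma 7.** *If $v$ converges, then system (3) with $U_*$ in place of $U$ has a solution such that*
$$u_j\ge0,\qquad\sum_jju_j\le r,\qquad U_*(z(1))<\infty.\tag9$$

Proof: Suppose first that $t_k=0$ for all $k\ge3$. By (5), $R=t_0/(1-4t_2\bar t_2)$. So $v$ contains the terms $-\frac12t_0^2\log(1-4t_2\bar t_2)$, and $|t_2|<\frac12$. Take $r^2=t_0/(1-4|t_2|^2)$, $u_0=|t_1|/(1-2|t_2|)$, $u_1=2|t_2|r$, and all other $u_j$ zero.

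Now let $t_m\ne0$ for some $m\ge3$. Fix $N\ge m$. Replace $t_k,\bar t_k$ by $\sigma|t_k|$ for $k\le N$ and by $0$ for $k>N$. Then $a_j=b_j=0$ for $j\ge N$, and (5) is a finite polynomial system. By the implicit function theorem its solution converges for small $\sigma>0$. Wherever it converges, $r=\sqrt R$ and $u_j=r^jb_j$ solve (3). The quantity
$$\lambda(\sigma)=\frac1r\sum_jju_j=\sum_jjb_jR^{(j-1)/2}$$
increases with $\sigma$, and $\lambda(0)=0$. Let $\sigma_0$ be the supremum of those $\sigma\le1$ for which the series converge and $\lambda(\sigma)<1$. For $\sigma<\sigma_0$ the map $z$ is regular, by Lemma 1(c) and because $z'\neq0$ on $|w|\ge1$.

For $\sigma<\sigma_0$, system (3) gives
$$u_{m-1}\ge m\sigma|t_m|r^{m-1},\qquad u_1\ge m(m-1)\sigma|t_m|\,ru_0^{m-2}.$$
Since $(m-1)u_{m-1}\le r$ and $u_1\le r$, we obtain
$$m(m-1)\,\sigma|t_m|\max(r,u_0)^{m-2}\le1.\tag{10}$$
By monotone convergence the series converge at $\sigma_0$, and $\lambda(\sigma_0)\le1$. We claim that $\sigma_0=1$. Suppose $\sigma_0<1$.

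If $\lambda(\sigma_0)<1$, the solution at $\sigma_0$ is regular. By Lemma 3, the functions $R,a_j,b_j$ are analytic at $\sigma_0$. Their coefficients are non-negative, so by Pringsheim's theorem their series converge beyond $\sigma_0$. This contradicts the definition of $\sigma_0$.

If $\lambda(\sigma_0)=1$, then $z'(1)=0$ at $\sigma_0$. For $\sigma<\sigma_0$, Lemma 2 and (6) give $\partial_0^3v=\langle|z'|^{-2}\rangle$. By Fatou's lemma this tends to $\infty$ as $\sigma\uparrow\sigma_0$. On the other hand, a monomial of $v$ of degree $n$ in $\sigma$ has $F\le Nn$. The sequence $n^3\sigma_0^n$ is bounded and $v$ converges at $\sigma=1$, so $\partial_0^3v$ converges at $\sigma_0$. This is again a contradiction.

Thus $\sigma_0=1$. The bound (10) does not depend on $N$. Letting $N\to\infty$, monotone convergence gives a finite solution $r=\sqrt{R^*}$, $u_j=r^jb_j^*$ of (3) with $\sum ju_j\le r$.

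It remains to bound $U_*(z(1))$. Write $z^n=\sum c_jw^j$. Then $c_j\ge0$ and $\sum jc_j=nz(1)^{n-1}z'(1)\ge0$, so $\sum_{j<0}c_j\le\sum_{j>0}jc_j$. Multiply by $(n+1)|t_{n+1}|$ and sum over $n$. By (3),
$$\sum_{j<0}[w^j]\,U_*(z)\le\sum_jju_j\le r.$$
Therefore $U_*(z(1))\le r+\sum u_j<\infty$. $\square$

Lemmas 6 and 7 lead to the exact criterion. For bipartite planar maps, a fixed-point criterion of this type is due to Marckert and Miermont [9].

**Theorem 2.** *For $t_0>0$ and any complex sequence $(t_k)$ the following are equivalent:*

*(i) $v$ converges;*

*(ii) the inequalities (8) have a solution;*

*(iii) system (3) for the moments $(t_0,|t_1|,|t_2|,\dots)$ has a solution satisfying (9).*

*In this case $R$ and all $a_j$ converge, $R>0$, and*
$$z(w)=R^{1/2}w+\sum_{j\ge0}a_jR^{-j/2}w^{-j}$$
*is the map of a Jordan curve with moments $(t_0,t_1,t_2,\dots)$. For any solution of (8), this curve lies in the disk $|z|\le r+\sum u_j$. Outside this disk the series (2) converges to $\log w(z)$.*

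Proof: By (4), (iii) implies (ii). The other two implications are Lemmas 6 and 7.

Let $z_*$ have coefficients $r_*=\sqrt{R^*}$ and $u_j^*=r_*^jb_j^*$. By Lemma 6, every solution of (8) satisfies $r_*\le r$ and $u_j^*\le u_j$, and also $u_j^*/r_*\le u_j/r$ for $j\ge1$. In particular $z_*$ satisfies (9). Put $\rho=z_*(1)$.

The series $\log(R/t_0)=\partial_0^2v-\log t_0$ has non-negative coefficients by Theorem 1, so it is dominated by $R/t_0$. It therefore converges, and its sum is real. Hence $0<R\le R^*$.

Now let $r=\sqrt R$ and $u_j=r^{-j}a_j=r^j\bar b_j$. Then $|u_j|\le u_j^*$ and
$$\frac1r\sum_jj|u_j|=\sum_jj|b_j|r^{j-1}\le\sum_jjb_j^*r_*^{j-1}\le1.$$
So $z$ is $C^1$ on $|w|=1$, and $|z|\le\rho$ there. The series $U$ converges in the closed disk $|z|\le\rho$. All series in (5) and (6) converge absolutely, so (3) holds. Since $t_0>0$, we have $|u_1|<r$. By Lemma 1(c),(b), $z$ is the map of a Jordan curve with the given moments. The last assertion follows from (7) and $(\partial_0\partial_kv)^*\le\rho^k$. $\square$

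**Corollary.** *(a) If $\sqrt{t_0}+\sum k|t_k|\rho^{k-1}\le\rho$ for some $\rho>0$, then $v$ converges, and the curve of Theorem 2 lies in $|z|\le\rho$.*

*(b) If $v$ converges, then $\sum k(k-1)|t_k|\,t_0^{k/2-1}\le1$.*

*(c) For $n\ge2$, let $c_n$ be the supremum of those $c$ for which $v$ converges whenever $t_0<1$, $|t_k|\le c$ for $k\le n$, and $t_k=0$ for $k>n$. Then*
$$\frac2{e\,n^2(n+1)}\le c_n\le\frac3{n^3-n}.$$

Proof: (a) The transformation $r\mapsto\sqrt{t_0}+[w^{-1}]U_*(z)$, $u_j\mapsto[w^j]U_*(z)$ of non-negative sequences is monotone and preserves the condition $r+\sum u_j\le\rho$. Its iterates from zero increase to a fixed point. There $r\ge\sqrt{t_0}$, so $\sqrt{t_0}\ge t_0/r$ and (8) holds.

(b) The solution in (iii) has $r\ge\sqrt{t_0}$ and $u_{k-1}\ge k|t_k|r^{k-1}$. Substitute these into $\sum ju_j\le r$.

(c) Apply (a) with $\rho=1+1/n$, and (b) with $t_0\to1$. $\square$

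**Remark.** The series can diverge for convex analytic curves arbitrarily close to a circle. Take an ellipse centred at $0$ with semi-axes $A>B$, the major axis being real, so that $t_0=AB$. Choose $B<b<\sqrt{AB}$. By Lemma 3, adding $\sigma z/(z^2+b^2)$ to $U$, with $\sigma\neq0$ small, gives a nearby convex analytic curve with $t_1=0$. The new $U$ has radius of convergence $b<\sqrt{t_0}$, so the condition in (b) fails.

**5.** To go beyond the set of convergence we use Lindelöf's theorem [12, §§4.11, 8.10]. Suppose $f(s)=\sum f_ns^n$ has a positive radius of convergence and continues holomorphically to a neighbourhood of the segment $[0,s]$. Then
$$\mathcal Lf(s)=\lim_{\delta\downarrow0}\Bigl(f_0+\sum_{n\ge1}n^{-\delta n}f_ns^n\Bigr)$$
exists and equals the value of the continuation at $s$.

Below, $f$ is any of the series
$$\partial_0^2v-\log t_0,\qquad\partial_0\partial_kv,\qquad R,\qquad a_j,\tag{11}$$
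and $f(\gamma)$ is the corresponding number $\log(r^2/t_0)$, $\langle z^k\rangle$, $r^2$, $r^ju_j$ for the map of $\gamma$. The first two give $w(z)$ by (7), and the last two give $z(w)$.

We shall decrease $t_0$ with the other moments fixed. This is the contraction of a bubble in a Hele-Shaw cell. Its relation to the minima of the potential is described by Entov and Etingof [11], and preservation of convexity was studied by Prokhorov and Vasil'ev [10]. We need analyticity in $t_0$ over the whole contraction, including the last instant, so we give complete proofs.

**Lemma 8.** *If $\gamma$ is convex and analytic, $0\in D_+$ and $t_1=0$, then $|t_2|<\frac12$.*

Proof: After a rotation, $t_2\ge0$. Write $\gamma$ as $z=e^{i\theta}/h(\theta)$. Convexity means $h+h''\ge0$. From (1),
$$t_1=\frac1\pi\int_0^{2\pi}\frac{e^{-i\theta}}h\,d\theta,\qquad 2t_2=\frac i{2\pi}\int_0^{2\pi}\frac{h'}h\,e^{-2i\theta}d\theta.$$
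Put $X=h\cos\theta-h'\sin\theta$ and $Y=h\sin\theta+h'\cos\theta$. The formulas above give
$$\int\frac{\cos\theta}h\,d\theta=0,\qquad\int\frac{Y\cos\theta}h\,d\theta=0,\qquad\int\frac{X\cos\theta}h\,d\theta=\pi(1-2t_2).$$
Since $Y(\pi/2)>0>Y(-\pi/2)$, there are $\alpha,\beta$ such that $\varphi=X-\alpha-\beta Y$ vanishes at $\pm\pi/2$. We have
$$\varphi'=-(h+h'')(\sin\theta+\beta\cos\theta).$$
So on $[-\pi/2,\pi/2]$ the function $\varphi$ first increases and then decreases, and on $[\pi/2,3\pi/2]$ it does the opposite. Thus $\varphi\cos\theta\ge0$ everywhere. Also $\varphi\not\equiv0$, because $\int(h+h'')\,d\theta>0$. Therefore $\pi(1-2t_2)=\int\varphi\,h^{-1}\cos\theta\,d\theta>0$. $\square$

**Lemma 9.** *Let $\gamma$ be convex and analytic. System (3) with $s$ in place of $t_0$ has a real analytic family of regular solutions $z_s$, $0<s<t_0+\varepsilon$, such that $z_{t_0}$ is the map of $\gamma$. For $s\le t_0$ the interior domains $D_s$ are convex and increase with $s$, and $\operatorname{dist}(D_s,\gamma)\ge(t_0-s)/(8r)$.*

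Proof: Lemma 3 gives the family near $t_0$. Wherever it exists, $\partial_sz=wz'p$ by Lemma 2. So the curve moves outward with normal velocity $1/(2|z'|)$.

Put $H=1+wz''/z'=\kappa+i\eta$ and $p=\mu+i\nu$. The curve is convex exactly when $\kappa\ge0$ on $w=e^{i\theta}$. We have $\partial_s\log z'=Hp+wp'$, and hence $\partial_sH=w(Hp+wp')'$. On the circle, $\mu=\frac12|z'|^{-2}$ gives $\mu_\theta=2\eta\mu$. Therefore
$$\partial_s\kappa=(\kappa\nu+\eta\mu)_\theta-\mu_{\theta\theta}=(\kappa\nu)_\theta-\mu(\eta_\theta+2\eta^2).$$
Suppose the curve is convex at some $s$. Then $\kappa$ is harmonic and non-negative in $|w|\ge1$, and $\kappa(\infty)=1$. At a zero of $\kappa$ on the circle we have $\kappa_\theta=0$, while $\eta_\theta=\partial\kappa/\partial|w|>0$ by Hopf's lemma. So $\partial_s\kappa<0$ at every such zero. By compactness of the circle, the curve remains convex for slightly smaller $s$.

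Let $s_*$ be the infimum of those $s'>0$ for which the family exists and is convex on $[s',t_0]$. Suppose $s_*>0$. Then $K=\bigcap_{s>s_*}\overline{D_s}$ is a convex subset of $D_+$ of area $\pi s_*$. By Carathéodory's kernel theorem and Lemma 4, $z_s$ converges in $A_q$ to a regular solution as $s\downarrow s_*$. Lemma 3 continues the family analytically through $s_*$, and it remains convex. This contradiction shows that $s_*=0$.

Finally, the Herglotz representation of $H$ gives $z_s'=r_s\exp\bigl(2\int\log(1-\zeta/w)\,dm(\zeta)\bigr)$, with $m$ a probability measure on the unit circle. Hence $|z_s'|\le4r_s\le4r$, and the normal velocity is at least $1/(8r)$. $\square$

Every bounded convex domain contains a point which, taken as the origin, gives $t_1=0$. Indeed, the $C^1$ function $\int_{D_+}\log|z-\zeta|\,d^2\zeta$ has a minimum in $\mathbb C$, and there $\int_{D_+}(z-\zeta)^{-1}d^2\zeta=0$. This integral cannot vanish for $z\notin D_+$, since the numbers $z-\zeta$ then lie in an open half-plane bounded by a line through $0$. Now use (1).

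**Theorem 3.** *Let $D_+$ be any bounded convex domain, with the origin in $D_+$ chosen so that $t_1=0$. Arrange any of the series (11) in powers of $t_0$ as $\sum f_nt_0^n$. Then every $f_n$ converges at the moments of $\gamma$, the series $f(s)=\sum f_ns^n$ has a positive radius of convergence, and*
$$f(\gamma)=\lim_{s\uparrow t_0}\mathcal Lf(s).$$
*If $\gamma$ is analytic, then $f(\gamma)=\mathcal Lf(t_0)$.*

Proof: Let $\gamma$ be analytic, and take the family of Lemma 9. By Lemma 1(b),
$$\bar z-U(z)=\frac1\pi\int_{D_s}\frac{d^2\zeta}{z-\zeta}\qquad(z\in\overline{D_s}).$$
The left side vanishes at $0$, and by convexity the right side has no zeros on $\partial D_s$. So $0\in D_s$ for all $s$. The right side tends to $0$ uniformly as $s\to0$, so $\bar z=U(z)$ on the convex set $\bigcap_s\overline{D_s}$. By Lemma 8, $|U'(0)|<1$, and $0$ is an isolated solution of this equation. Hence $D_s$ shrinks to $0$, and $r_s\to0$.

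Choose $\rho>0$ with $\lambda=U_*'(\rho)<1$. Then $U_*(\rho)\le\lambda\rho$. By part (a) of the Corollary, all the series converge when $t_0$ is replaced by any $s\le s_0=(1-\lambda)^2\rho^2$. They give solutions $\hat z_s$ of (3) whose curves lie in $|z|\le\rho$.

The function $R(s)$ is continuous on $[0,s_0]$, with $R(0)=0<R(s_0)$. So for small $s$ there is $s'\in(0,s_0]$ such that $z_s$ and $\hat z_{s'}$ have the same coefficient $r$. Both curves lie in the disk $|z|\le\rho$, where $|U'|\le\lambda$. By (3), in $L^2$ of the unit circle,
$$\|z_s-\hat z_{s'}\|\le\|U(z_s)-U(\hat z_{s'})\|\le\lambda\|z_s-\hat z_{s'}\|.$$
Thus $z_s=\hat z_{s'}$, and comparison of areas gives $s'=s$.

So $f(s)=f(\partial D_s)$ for small $s>0$. The right side is real analytic on $(0,t_0+\varepsilon)$. Hence $f(s)$ continues holomorphically to a neighbourhood of $[0,t_0]$, and Lindelöf's theorem gives $\mathcal Lf(t_0)=f(\gamma)$.

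Now let $D_+$ be an arbitrary bounded convex domain. Take convex analytic curves $\gamma_n$ that enclose $D_+$ and converge to $\gamma$. By (1), $U_n\to U$ uniformly in $D_+$. Fix $s<t_0$. By Lemma 9, the domains $D_{n,s}$ stay a fixed positive distance from $\gamma_n$. So a subsequence of their closures converges to a convex compact set $K_s\subset D_+$ of area $\pi s$. By Lemma 4, $\partial K_s$ is analytic and its map solves (3) with data $s,U$.

As $s\uparrow t_0$, the areas of the convex sets $K_s\subset D_+$ tend to that of $D_+$, so $K_s\to\overline{D_+}$. For $s$ near $t_0$ the curve $\partial K_s$ therefore surrounds $0$ and has moments $(s,0,t_2,t_3,\dots)$. By the analytic case, $\mathcal Lf(s)=f(\partial K_s)$. This tends to $f(\gamma)$ by the kernel theorem. $\square$

**Remark.** In this statement "convex" cannot be replaced by "starlike". The curve $|z|=e^{\cos2\theta}$ has $t_1=0$ and $t_2=\frac12$. For the first series in (11), the coefficient $f_0=-\log(1-4t_2\bar t_2)$ then diverges.

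**6.** Finally, let $\gamma$ be any analytic curve surrounding $0$. An *analytic isotopy* is a function $Z(\sigma,w)$, holomorphic near $[0,1]\times\{|w|=1\}$, with the following properties. For each $\sigma\in[0,1]$ it embeds the unit circle, with $Z_w\ne0$, as a curve $\gamma_\sigma$ surrounding $0$. Moreover $Z(0,w)=w$ and $\gamma_1=\gamma$.

For a curve $|z|=\varrho(\theta)$ with $\varrho$ analytic one can take $Z=\varrho(\theta)^\sigma e^{i\theta}$. In general, approximate a smooth isotopy in $C^1$ by a polynomial in $\sigma,w,w^{-1}$, and restore the two ends by adding a small term linear in $\sigma$.

With $\tilde Z(\sigma,w)=\overline{Z(\bar\sigma,1/\bar w)}$, the moments of $\gamma_\sigma$ are
$$t_0(\sigma)=\frac1{2\pi i}\oint\tilde ZZ_w\,dw,\qquad t_k(\sigma)=\frac1{2\pi ik}\oint Z^{-k}\tilde ZZ_w\,dw.$$
They are holomorphic in $\sigma$, and so are $\bar t_k(\sigma):=\overline{t_k(\bar\sigma)}$. Expanding a conformal map in a deformation parameter is an old idea of Kantorovich. Here the expansion is supplied by Theorem 1.

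**Theorem 4.** *Let $\gamma$ be any analytic curve surrounding $0$. Substitute the moments of any analytic isotopy into any of the series (11). The result converges for small complex $\sigma$ to a holomorphic function $g(\sigma)=\sum g_n\sigma^n$, and*
$$f(\gamma)=\mathcal Lg(1).$$
*The coefficient $g_n$ involves only the terms of $f$ of degree at most $n$ in $t_k,\bar t_k$ $(k\ge1)$.*

Proof: Move the contour to $|w|=q$, with $q$ slightly larger than $1$. For small $\sigma$ we have $|Z|\ge q_1>1$ there. Since $t_k(0)=0$, the Schwarz lemma gives
$$k|t_k(\sigma)|,\ k|\bar t_k(\sigma)|\le C|\sigma|q_1^{-k},\qquad|t_0(\sigma)|\le1+C|\sigma|.$$
For small $\sigma$ these majorants satisfy part (a) of the Corollary with a fixed $\rho\in(1,q_1)$. The coefficients of $f$ are non-negative, so the substituted series converges uniformly near $\sigma=0$. This proves that $g$ is holomorphic. The assertion about $g_n$ follows from $t_k(0)=0$.

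Let $z_\sigma$ be the map of $\gamma_\sigma$, and fix $\sigma_1\in[0,1]$. The function
$$U_\sigma(\zeta)=\frac1{2\pi i}\oint_{|w|=q}\frac{\tilde ZZ_w\,dw}{Z-\zeta}$$
is holomorphic for $\sigma$ near $\sigma_1$ and $\zeta$ near the closed interior of $\gamma_{\sigma_1}$. By the kernel theorem and Lemma 4, $z_\sigma\to z_{\sigma_1}$ as $\sigma\to\sigma_1$, in $A_{q'}$ for $q'$ close to $1$. So $z_\sigma$ coincides with the solution given by Lemma 3. Hence $f(\gamma_\sigma)$ is real analytic on $[0,1]$.

For small $\sigma>0$, Theorem 2 gives a univalent solution $\hat z_\sigma$ of the same system (3). As $\sigma\to0$ we have $R\to1$ and $a_j\to0$, while $\sum j|u_j|\le r$. So $\hat z_\sigma\to w$ locally uniformly in $|w|>1$. Lemmas 4 and 3 now give $\hat z_\sigma=z_\sigma$. Thus $g(\sigma)=f(\gamma_\sigma)$ for small $\sigma>0$, and Lindelöf's theorem applies on $[0,1]$. $\square$

**Remark.** Theorem 4 uses the moments of the whole family $\gamma_\sigma$. We do not obtain a formula for an arbitrary non-convex curve in terms of its own moments only. Nor do we claim that the curve of Theorem 2 is the only Jordan curve with its moments.
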